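\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Regular algebras of dimension 4 and a twisted trace equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu, Palmieri, Wu and Zhang found four families of Artin-Schelter regular
algebras of global dimension four with two generators, and showed that
every generic algebra of this kind belongs to one of them. We give a short
proof that uses neither $A_\infty$-algebras nor a computer. Regularity
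forces a twisted trace of the product of the two relations to vanish. This
condition amounts to five bilinear equations, and it also yields the
regularity of all four families by a single argument.
\end{abstract}

\maketitle

\section*{Introduction}

Artin-Schelter regular algebras serve as the coordinate rings of quantum
projective spaces. In global dimension three they were classified by Artin,
Schelter, Tate and Van den Bergh \cite{AS,ATV}. In global dimension four
only particular classes are understood. One of these consists of the
generic algebras with two generators, which Lu, Palmieri, Wu and Zhang
\cite{LPWZ} classified through the $A_\infty$-structure of their
Ext-algebras. Their proof uses Maple to produce two systems of $2^7$
equations, and the program Affine to discard three families of solutions.
The surviving algebras are then shown to be regular one family at a time.
We replace these steps by one equation that can be solved by hand.

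Let $k$ be a field. All graded algebras are connected and generated in
degree 1. Let $A$ be Artin-Schelter regular of global dimension four with
two generators, and put $E=\Ext^*_A(k,k)$. The products
$E^1\otimes E^3\to E^4$ and $E^3\otimes E^1\to E^4$ are perfect pairings
of two-dimensional spaces. Write the second as a matrix $\Lambda$, using
bases in which the first is the identity matrix. In \cite{LPWZ} the term
\emph{$(m_2,m_3)$-generic} requires that
\begin{equation}
\text{the eigenvalues $g_1,g_2$ of $\Lambda$ satisfy $(g_1/g_2)^n\neq 1$
for $1\le n\le 4$,}
\tag{GM2}
\end{equation}
together with a second condition (GM3) that we shall not need. Here is the
main theorem of \cite{LPWZ}.

\begin{maintheorem}\label{thmA}
Let $v,p\in k$ with $p\neq0$. Where they occur, let $i,j\in k$ satisfy
$i^2=-1$ and $j^2-j+1=0$. Each algebra below is Artin-Schelter regular of
global dimension four.
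\begin{enumerate}
\item[(a)] $A(p)=k\langle x,y\rangle/(xy^2-p^2y^2x,\
x^3y+px^2yx+p^2xyx^2+p^3yx^3)$.
\item[(b)] $B(p)=k\langle x,y\rangle/(xy^2+ip^2y^2x,\
x^3y+px^2yx+p^2xyx^2+p^3yx^3)$.
\item[(c)] $C(p)=k\langle x,y\rangle/(xy^2+pyxy+p^2y^2x,\ x^3y+jp^3yx^3)$.
\item[(d)] $D(v,p)=k\langle x,y\rangle/(xy^2+vyxy+p^2y^2x,\
x^3y+(v+p)x^2yx+(p^2+pv)xyx^2+p^3yx^3)$.
\end{enumerate}
Suppose that $k$ is algebraically closed. Then every Artin-Schelter regular
algebra of global dimension four with two generators that satisfies
\textup{(GM2)}, and in particular every $(m_2,m_3)$-generic one, is
isomorphic to one of these.
\end{maintheorem}

Remark \ref{rem:generic} says exactly which members of the list are not
generic. We do not assume that the algebras are noetherian or that they are
domains. This applies also to the next theorem, which is proved in
\cite{LPWZ} for noetherian algebras.

\begin{maintheorem}\label{thmB}
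Over any field, a $\Z^2$-graded Artin-Schelter regular algebra of global
dimension four with two generators, of degrees $(1,0)$ and $(0,1)$, is
isomorphic to an algebra listed in Theorem \ref{thmA}.
\end{maintheorem}

For completeness we also derive the third theorem of \cite{LPWZ}.

\begin{maintheorem}\label{thmC}
The listed algebras are strongly noetherian, Auslander regular,
Cohen-Macaulay domains.
\end{maintheorem}

The idea is as follows. Under (GM2) the algebra is $\Z^2$-graded, and
positivity of its Hilbert series forces two relations $r$ and $s$ of
degrees $(1,2)$ and $(3,1)$. The top of the bimodule resolution then shows
that the twisted cyclic rotations of $rs$ add up to zero. Up to rotation
there are just five words of degree $(4,3)$, so we get five equations.
Conversely, the same identity supplies a complex of free modules, and an
induction on the degree shows that this complex is exact.

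Twisted cyclic invariance goes back to Artin and Schelter \cite{AS}. It was
developed for $N$-Koszul algebras in \cite{DV,BSW}, and it underlies
Ingalls' recent work on Koszul algebras of dimension four \cite{In}. Our
equation is a twisted form of the master equation for potentials of
Calabi-Yau algebras \cite{VdB}, although we derive it directly. The standard
words of Section \ref{sec4}, the use there of an Euler characteristic, and
the common factor rings in the proof of Theorem \ref{thmC} come from
\cite{LPWZ}. No result of that paper is assumed. Related classifications of
$\Z^2$-graded algebras were obtained by Gr\"obner basis computations in
\cite{RZ,ZL}, and the case where $\Lambda$ is a Jordan block was treated by
$A_\infty$-methods in \cite{SZL}. We know of no earlier proof of Theorem
\ref{thmA} other than the original one.

Section \ref{sec1} finds the degrees of the relations, and Section
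\ref{sec2} obtains the $\Z^2$-grading. The trace equation is derived and
solved in Section \ref{sec3}. Its solutions are shown to be regular in
Section \ref{sec4}, and the theorems are assembled in Section \ref{sec5}.

\section{Artin-Schelter regular algebras with two generators}\label{sec1}

In this section we read off the degrees of the relations from the Hilbert
series. Write $F=k\langle x,y\rangle$, $V=F_1$ and $A=F/I$, where
$I\subset F_{\ge2}$ is a graded ideal. We call $A$ \emph{bigraded} if $I$ is
homogeneous for $\deg x=(1,0)$ and $\deg y=(0,1)$. From now on
\emph{regular} means Artin-Schelter regular of global dimension four, that
is:
\begin{enumerate}
\item[(AS1)] $A$ has global dimension 4;
\item[(AS2)] $\Ext^n_A(k,A)$ is zero for $n\ne4$ and one-dimensional for
$n=4$;
\item[(AS3)] $\dim A_n$ is bounded by a polynomial in $n$.
\end{enumerate}

Let $A$ be regular and put $T_n=\Tor^A_n(k,k)$, so that $T_1=V$ and $T_2$ is
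a minimal space of relations. The minimal free resolution of $k$ has
finitely generated terms, and its dual is a shift of the minimal resolution
of $k$ on the other side \cite[Proposition 3.1]{SZ}. Thus $T_4$ is
one-dimensional, say in degree $l$, and the degrees occurring in $T_{4-n}$
are $l$ minus those occurring in $T_n$. The Hilbert series $H_A$ is the
inverse of the polynomial $\chi=\sum(-1)^nH_{T_n}$. If $A$ is bigraded, all
of this holds for bidegrees and for series in two variables.

By (AS3), $H_A$ converges to a positive number when its variables lie in
$[0,1)$. Hence
\begin{equation}\label{pos}
\chi\ge0\quad\text{when its variables lie in $[0,1]$.}
\end{equation}

\begin{lemma}\label{lem:deg}
If $A$ is regular, then it has two relations. One has degree $3$, and the
other has degree $3$ or $4$.
\end{lemma}

\begin{proof}
The inverse of a nonconstant polynomial is not a polynomial, so $A$ is
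infinite-dimensional and $\chi(1)=0$. This gives $\dim T_2=2$. Let $m\le n$
be the degrees of the relations. By symmetry $l=m+n$, so
\[
\chi(t)=1-2t+t^m+t^n-2t^{l-1}+t^l
=(1-t)^2(1+t^{l-2})-t^2(1-t^{m-2})(1-t^{n-2}).
\]
Divide by $(1-t)^2$ and let $t\to1$. By \eqref{pos}, $(m-2)(n-2)\le2$. It
remains to exclude $m=2$.

If $m=2$, then $H_A=(1-t)^{-2}(1+t^n)^{-1}$. Thus $\dim A_n=n$, while the
double pole at $1$ makes the coefficients of $H_A$ unbounded. Now the words
that are not lexicographically leading words of homogeneous elements of $I$
form a basis of $A$ that is closed under taking subwords. By Bergman's lemma
\cite[Lemma 2.4]{KL}, a subword-closed set with at most $n$ words of length
$n$ has at most $n^3$ words of each greater length. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:bideg}
Let $A$ be regular and bigraded. After interchanging $x$ and $y$ if
necessary, its relations have bidegrees $(1,2)$ and $(3,1)$.
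\end{lemma}

\begin{proof}
Let the bidegrees be $(a,b)$ and $(a',b')$. By symmetry their sum is the
bidegree of $T_4$, so
\[
\chi(t_1,t_2)=1-t_1-t_2+t_1^at_2^b+t_1^{a'}t_2^{b'}
-t_1^{a+a'}t_2^{b+b'}(t_1^{-1}+t_2^{-1}-1).
\]
No power of $x$ is zero in $A$, since otherwise $H_A(t_1,0)$ would be a
nonconstant polynomial with polynomial inverse. Hence $b,b'\ge1$. Since
\[
\chi(1,t)=-t(1-t^{b-1})(1-t^{b'-1}),
\]
\eqref{pos} forces $b=1$ or $b'=1$. Likewise $a=1$ or $a'=1$. In view of
Lemma \ref{lem:deg}, we may assume that the bidegrees are $(1,2)$ and either
$(2,1)$ or $(3,1)$.

In the first case $\chi=(1-t_1)(1-t_2)(1-u+u^2)$ with $u=t_1t_2$. As
$(1-u+u^2)^{-1}=1+u-u^3-u^4+u^6+\cdots$, the dimension of $A_{(m,n)}$ is
$1,2,2,1,0,0,1$ when $\min(m,n)$ is $0,1,\dots,6$ respectively. But every
word of bidegree $(6,6)$ has an initial segment with $\min(m,n)=4$, and is
therefore zero in $A$. This contradicts $\dim A_{(6,6)}=1$.
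\end{proof}

\section{Generic algebras are bigraded}\label{sec2}

In this section $A$ is regular. We show that $\Lambda$ comes from an
automorphism of $A$, namely the Nakayama automorphism. This is known in
essence (see \cite[Lemma 1.2]{RRZ1} and \cite{RRZ2}), and we include proofs
in the form that we need.

Let $(P,d)$ be the minimal graded free bimodule resolution of $A$. Then
$P_n=A\otimes T_n\otimes A$, and $P\otimes_Ak$ and $k\otimes_AP$ are the
minimal resolutions of the trivial left and right modules. As usual, $d$
sends a relation $f\in T_2$ to $\partial f$, where
$\partial\colon F\to A\otimes V\otimes A$ is given on words by
\[
\partial(z_1\cdots z_n)=
\sum_{m=1}^n z_1\cdots z_{m-1}\otimes z_m\otimes z_{m+1}\cdots z_n .
\]
Let $\tau$ span $T_4$. For reasons of degree, $d\tau$ is the sum of an
element of $V\otimes T_3$ and an element of $T_3\otimes V$. These are the
last differentials of the two one-sided resolutions. Each is dual to the
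first differential on the other side, so both tensors are nondegenerate.
Hence there are a basis $\gamma_1,\gamma_2$ of $T_3$ and a map
$\mu\in GL(V)$ such that
\begin{equation}\label{top}
d\tau=x\gamma_1+y\gamma_2-\gamma_1\mu(x)-\gamma_2\mu(y).
\end{equation}
We extend $\mu$ to an automorphism of $F$.

\begin{lemma}\label{lem:mu}
\begin{enumerate}
\item[(a)] $\mu(I)=I$.
\item[(b)] $\Lambda$ is a matrix of $\pm\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the complex of free bimodules
$P^\vee=\Hom_{A^e}(P,A\otimes A)$. By \eqref{top}, the cokernel $U$ of its
last differential is generated by an element $\xi$ with
$\xi z=\mu(z)\xi$ for $z\in V$. Therefore $U=A\xi$, and
$\xi f=\mu(f)\xi$ for all $f\in F$.

As a bounded complex of graded free left modules, each bounded below,
$P^\vee$ is the direct sum of a contractible complex and a minimal one. The
ranks of the minimal one are given by the cohomology of
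$k\otimes_AP^\vee=\Hom_A(P\otimes_Ak,A)$. By (AS2), $U$ is thus a free left
module of rank one. If $f\in I$, then $\mu(f)\xi=\xi f=0$, so $\mu(f)\in I$.
Equality follows by comparing dimensions.

(b) The sequence $0\to V\to A/A_{\ge2}\to k\to0$, placed in the first or the
second argument of $\Tor$, gives connecting maps $T_4\to V\otimes T_3$ and
$T_4\to T_3\otimes V$. They may be computed from any free bimodule
resolution of $A$. Computed from $P$, they send $\tau$ to the two halves of
\eqref{top}. Computed from the bar resolution, they send $[a_1|a_2|a_3|a_4]$
to $\bar a_1\otimes[a_2|a_3|a_4]$ and $[a_1|a_2|a_3]\otimes\bar a_4$, where
$\bar a$ is the component of $a$ in $V$. So, up to sign, they are the
transposes of the products $E^1\otimes E^3\to E^4$ and
$E^3\otimes E^1\to E^4$. In the bases dual to $x,y$ and
$\gamma_1,\gamma_2$, the first product therefore has the identity matrix and
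the second has the matrix of $-\mu$, up to sign.
\end{proof}

Other conventions for the product on $E$ may transpose or invert $\Lambda$.
This has no effect on (GM2).

\begin{proposition}\label{prop:bigraded}
If $k$ is algebraically closed and \textup{(GM2)} holds, then $A$ is
bigraded for a suitable basis $x,y$ of $V$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mu}(b), $\mu$ has distinct eigenvalues $\alpha,\beta$.
Let $x,y$ be corresponding eigenvectors. Then $\mu$ acts on $F_{(m,n)}$ by
$\alpha^m\beta^n$. By (GM2), the eigenspaces of $\mu$ on $F_3$ and on $F_4$
are exactly the bihomogeneous components. So $I_3$ and $I_4$ are
bihomogeneous by Lemma \ref{lem:mu}(a), and they generate $I$ by Lemma
\ref{lem:deg}.
\end{proof}

\section{The trace equation}\label{sec3}

Here we derive the equation satisfied by the relations and then solve it.
Let $r\in F_{(1,2)}$ and $s\in F_{(3,1)}$ be nonzero, and let $A=F/(r,s)$.
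Given nonzero scalars $\alpha,\beta$, define the twisted rotation $\rho$ and
the operator $N$ by
\[
\rho(xw)=\alpha\,wx,\qquad \rho(yw)=\beta\,wy,\qquad
N=1+\rho+\dots+\rho^6 .
\]
Note that
\begin{equation}\label{rot}
\rho^3(rs)=\alpha\beta^2\,sr,\qquad \rho^4(sr)=\alpha^3\beta\,rs .
\end{equation}
The \emph{trace equation} is the condition
\begin{equation}
\alpha^4\beta^3=1\quad\text{and}\quad N(rs)=0\ \text{ in }F.
\tag{TE}
\end{equation}

\begin{proposition}\label{prop:nec}
Suppose that $A$ is regular. Then $\mu(x)=\alpha x$ and $\mu(y)=\beta y$ for
scalars $\alpha,\beta$ satisfying \textup{(TE)}, and $r$ is not a multiple
of $yxy$.
\end{proposition}

\begin{proof}
We take $P$ to be bigraded. Then $\tau,\gamma_1,\gamma_2$ have bidegrees
$(4,3),(3,3),(4,2)$, so $\mu$ is diagonal by \eqref{top}. Let
$\hat F=F\hat rF\oplus F\hat sF$ be the free $F$-bimodule on symbols
$\hat r,\hat s$ with the bidegrees of $r,s$. Then
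$P_2=\hat F/(I\hat F+\hat FI)$. Write $\theta\mapsto\bar\theta$ for the map
$\hat F\to F$ that erases the hats; the differential on $P_2$ is
$\theta\mapsto\partial\bar\theta$. If $r$ were a multiple of $yxy$, then
$\hat rxy-yx\hat r$ would be a nonzero cycle of degree 5. This is impossible
because $P_3$ begins in degree 6.

Lift $d\gamma_1,d\gamma_2$ to bihomogeneous elements
$\theta_1,\theta_2\in\hat F$. They are nonzero because $P$ is minimal. Put
$\omega=x\theta_1+y\theta_2$. The formulas for $\rho$ also make sense on
$x\hat F\oplus y\hat F$, where they commute with erasing the hats.

\emph{Step 1: the form of $\omega$.} By \eqref{top}, the equation
$d^2\tau=0$ says that $\omega-\rho\omega$ lies in $I\hat F+\hat FI$. In
bidegree $(4,3)$ this space is spanned by $s\hat r$, $\hat rs$, $r\hat s$
and $\hat sr$. Let $\omega_n$ be the part of $\omega$ in which exactly $n$
letters precede $\hat r$, where $1\le n\le4$. Since $\rho$ lowers this number
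by one, we find that $\omega_4\in k\,s\hat r$ and that
$\omega_n=\rho\omega_{n+1}$ for $n=1,2,3$. The same argument applies to
$\hat s$. Hence
\[
\omega=\kappa(1+\rho+\rho^2)(r\hat s)
+\kappa'(1+\rho+\rho^2+\rho^3)(s\hat r)
\]
for scalars $\kappa,\kappa'$, not both zero.

\emph{Step 2: $\bar\omega=0$.} Let $f$ be $\bar\theta_1$ or $\bar\theta_2$.
Then $f\in F_6$, and $\partial f=0$ because $d^2=0$. The components of
$\partial f$ in $A_3\otimes V\otimes A_2$ and $A_2\otimes V\otimes A_3$ show
that $f\in rF_3\cap F_3r=kr^2$. But $r^2$ has bidegree $(2,4)$, so $f=0$.
Thus
\begin{equation}\label{almost}
\kappa(1+\rho+\rho^2)(rs)+\kappa'(1+\rho+\rho^2+\rho^3)(sr)=0 .
\end{equation}

\emph{Step 3: the scalars.} Applying $1-\rho$ and using \eqref{rot} gives
\[
\kappa(rs-\alpha\beta^2sr)+\kappa'(sr-\alpha^3\beta\,rs)=0.
\]
The elements $rs$ and $sr$ are linearly independent, since otherwise
$s\in rV$, which the bidegrees forbid. So $\kappa'=\alpha\beta^2\kappa$ and
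$\kappa=\alpha^3\beta\kappa'$. It follows that $\kappa\ne0$ and
$\alpha^4\beta^3=1$, and \eqref{almost} becomes $\kappa N(rs)=0$.
\end{proof}

\begin{proposition}\label{prop:solve}
Suppose that $r$ is not a multiple of $yxy$. Then \textup{(TE)} holds for
some $\alpha,\beta$ if and only if $r$ and $s$ are, up to scalars, the
relations of an algebra listed in Theorem \ref{thmA}. These relations have
the form
\begin{equation}\label{form}
\begin{aligned}
r&=xy^2+cq\,yxy+\epsilon q^2y^2x,\\
s&=x^3y+(c+\epsilon^{-1})q\,x^2yx+(c+\epsilon^2)q^2xyx^2+\epsilon q^3yx^3,
\end{aligned}
\end{equation}
where $\epsilon,q\ne0$, $\alpha=-q^3$ and $\beta=q^{-4}$.
\end{proposition}

\begin{proof}
The solutions of $\alpha^4\beta^3=1$ are $(\alpha,\beta)=(-q^3,q^{-4})$ with
$q\neq0$; indeed $q=-1/(\alpha\beta)$. Write
\[
r=a_0xy^2+a_1q\,yxy+a_2q^2y^2x,\qquad s=\sum_{n=0}^3b_nq^n\,x^{3-n}yx^n .
\]
For $h+m+n=4$ put $[h,m,n]=N(yx^hyx^myx^n)$. On $F_{(4,3)}$ we have
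$\rho^7=1$ and hence $N\rho=N$. Therefore $N(xw)=-q^3N(wx)$ and
$[h,m,n]=\alpha^h\beta\,[m,n,h]$. The first rule gives
\[
N(rs)=\sum_{n=0}^3b_nq^n\bigl(-a_0q^3[0,3-n,n+1]+a_1q[1,3-n,n]
+a_2q^2[0,4-n,n]\bigr).
\]
The second gives
\begin{align*}
[0,0,4]&=q^{-4}[0,4,0],&[1,0,3]&=-q^{-1}[0,3,1],\\
[1,3,0]&=q^4[0,1,3],&[1,1,2]&=-q^{-1}[1,2,1].
\end{align*}
Collecting the twelve terms, we obtain
\begin{align*}
N(rs)={}&q^2(a_2b_0-a_0b_3)[0,4,0]+q^3(a_2b_1-a_0b_0-a_1b_3)[0,3,1]
+q^4(a_2b_2-a_0b_1)[0,2,2]\\
&+q^5(a_2b_3+a_1b_0-a_0b_2)[0,1,3]+q^2a_1(b_1-b_2)[1,2,1].
\end{align*}
Each bracket is nonzero, because the seven rotations of a word of bidegree
$(4,3)$ are distinct. The five brackets involve different rotation classes,
so they are linearly independent. Thus $N(rs)=0$ is equivalent to
\[
a_2b_0=a_0b_3,\quad a_2b_1=a_0b_0+a_1b_3,\quad a_2b_2=a_0b_1,\quad
a_0b_2=a_2b_3+a_1b_0,\quad a_1(b_1-b_2)=0 .
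\]

If $a_0=0$, then $a_2\ne0$ by hypothesis, and the first four equations give
$b_0=b_2=0$, then $b_3=0$, and then $b_1=0$. If $a_0\ne0$ and $b_0=0$, they
give $b_3=0$, then $b_2=0$, and then $b_1=0$. Since $s\ne0$, we may
therefore normalize $a_0=b_0=1$. Put $c=a_1$ and $\epsilon=a_2$. The first,
second and fourth equations say that $\epsilon\neq0$ and
\[
b_3=\epsilon,\qquad b_1=c+\epsilon^{-1},\qquad b_2=c+\epsilon^2,
\]
which is \eqref{form}. The other two become
\[
\epsilon(c+\epsilon^2)=c+\epsilon^{-1},\qquad c(\epsilon^3-1)=0 .
\]
If $c=0$, these say that $\epsilon^4=1$. If $c\ne0$, they say that
$\epsilon^3=1$ and $(\epsilon-1)(c+\epsilon^2)=0$. So the solutions are those
in the left column below. Substituting the middle column into \eqref{form}
gives the algebra in the right column.
\[
\begin{array}{l|l|l}
\text{solution}&(c,\epsilon,q)&\text{algebra}\\ \hline
c=0,\ \epsilon=-1&(0,-1,-p)&A(p)\\
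c=0,\ \epsilon^2=-1&(0,-i,-ip)&B(p)\\
c=-\epsilon^2,\ \epsilon^2+\epsilon+1=0&(-j^2,-j,jp)&C(p)\\
c\text{ arbitrary},\ \epsilon=1&(v/p,1,p)&D(v,p)
\end{array}
\]
This proves both implications.
\end{proof}

\section{The solutions are regular}\label{sec4}

In this section $A=F/(r,s)$, where $r$ and $s$ have the form \eqref{form}
and satisfy (TE). We treat all four families together. Call a word
\emph{standard} if it has the form
\[
y^{e_0}(xy)^{e_1}(x^2y)^{e_2}x^{e_3}.
\]
The generating series of the standard words is $1/\chi_0$, where
\[
\chi_0=(1-t)^2(1-t^2)(1-t^3)=1-2t+t^3+t^4-2t^6+t^7 .
\]

\begin{lemma}\label{lem:span}
The standard words span $A$.
\end{lemma}

\begin{proof}
Order words of equal length lexicographically, with $x>y$. The leading words
of $r$ and $s$ are $xy^2$ and $x^3y$. The leading word of $sy-x^2r$ is
$x^2yxy$, with coefficient $\epsilon^{-1}q\ne0$. Hence $A$ is spanned by the
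words containing none of these three. A word
$(x^{n_1}y)\cdots(x^{n_h}y)x^e$ avoids all three exactly when
$n_1\le\dots\le n_h\le2$, that is, when it is standard.
\end{proof}

\begin{proposition}\label{prop:reg}
The standard words form a basis of $A$, and $A$ is regular.
\end{proposition}

\begin{proof}
Write $r=xr_x+yr_y=r^xx+r^yy$, and similarly for $s$. Put
$\lambda=\alpha\beta^2$ and
\[
L=\begin{pmatrix}r_x&\lambda s_x\\ r_y&\lambda s_y\end{pmatrix},\qquad
M=\begin{pmatrix}s^x&s^y\\ r^x&r^y\end{pmatrix},\qquad
\text{so that}\quad (x,y)L=(r,\lambda s),\quad M\binom xy=\binom sr .
\]
Two of the seven terms of $N(rs)$ are $rs$ and $\lambda sr$. In each of the
other five, one relation is intact and has letters on both sides of it. So
(TE) implies that
\[
(x,y)LM\binom xy=rs+\lambda sr\in VIV,
\]
which means that the entries of $LM$ lie in $I$. Right multiplication on row
vectors therefore gives a complex of left modules
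\[
K\colon\quad 0\to A(-7)\xrightarrow{(x,y)}A(-6)^{\oplus2}\xrightarrow{\ L\ }
A(-4)\oplus A(-3)\xrightarrow{\ M\ }A(-1)^{\oplus2}
\xrightarrow{\binom xy}A\to0,
\]
whose terms we call $K_4,\dots,K_0$. Since $r$ and $s$ generate $I$, we have
$H_0(K)=k$ and $H_1(K)=0$.

We prove by induction on $n$ that the standard words of length $n$ are
independent in $A$ and that $H_2(K)$, $H_3(K)$ and $H_4(K)$ vanish in degree
$n$. This is clear for $n=0$. Assume it in all degrees below $n$.

If $w$ is standard, then so is $wx$. Hence $H_4(K)_n=0$. Next let $(f,g)$ be
a cycle of degree $n$ in $K_3$. After subtracting a boundary, we may assume
that $f$ is a combination of standard words with $e_3=0$. We have
$fs_x+gs_y=0$, where $s_x\in x^2y+Fx$ and $s_y=\epsilon q^3x^3$. So
$fx^2y\in Ax$. Now $Ax$ is spanned by standard words with $e_3>0$, whereas
multiplying the words of $f$ by $x^2y$ gives distinct standard words with
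$e_3=0$. Independence in degree $n-3$ gives $f=0$. Then $gx^3=0$, so $g=0$.
Thus $H_3(K)_n=0$.

The Euler characteristic of $K$ in degree $n$ now shows that the coefficient
of $t^n$ in $\chi_0H_A$ is $\dim H_2(K)_n$. Since $H_A$ agrees with
$1/\chi_0$ in lower degrees, this says that
\[
\dim A_n=\#\{\text{standard words of length }n\}+\dim H_2(K)_n .
\]
By Lemma \ref{lem:span}, the last term is zero and the standard words of
length $n$ are independent. This completes the induction. So $H_A=1/\chi_0$
and $K$ is a minimal free resolution of $k$, which gives (AS1) and (AS3).

The dual complex $\Hom_A(K,A)$ is given by the same matrices acting on
column vectors. Since $(x,y)L=(r,\lambda s)$, its last two maps present a
shift of the right module $k$. Hence $\Ext^4_A(k,A)$ is one-dimensional and
$\Ext^3_A(k,A)=0$. If $w$ is standard, then so is $yw$, and therefore
$\Ext^0_A(k,A)=0$.

Suppose that $M\binom fg=0$. After subtracting a coboundary, we may assume
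that $g$ is a combination of standard words with $e_0=0$. We have
$r^xf+r^yg=0$, where $r^x=\epsilon q^2y^2$ and $r^y\in xy+yF$. So
$xyg\in yA$. Now $yA$ is spanned by standard words with $e_0>0$, whereas
multiplying the words of $g$ on the left by $xy$ gives distinct standard
words with $e_0=0$. Thus $g=0$, and then $f=0$. So $\Ext^1_A(k,A)=0$.
Finally, the Euler characteristic of the dual complex is
$t^{-7}\chi_0H_A=t^{-7}$, which is the Hilbert series of $\Ext^4_A(k,A)$.
Hence $\Ext^2_A(k,A)=0$, and (AS2) holds.
\end{proof}

\section{Proofs of the main theorems}\label{sec5}

It remains to combine the preceding results.

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
The listed algebras are regular by Propositions \ref{prop:solve} and
\ref{prop:reg}. A bigraded regular algebra is isomorphic to one of them by
Lemma \ref{lem:bideg} and Propositions \ref{prop:nec} and \ref{prop:solve}.
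If $k$ is algebraically closed, a regular algebra satisfying (GM2) is
bigraded by Proposition \ref{prop:bigraded}.
\end{proof}

\begin{remark}\label{rem:generic}
The relations \eqref{form} determine $q$, as the ratio of the coefficients
of $yx^3$ and $y^2x$. So by Propositions \ref{prop:nec} and
\ref{prop:solve}, the eigenvalues of $\mu$ have ratio $-q^7$, with $q$ as in
the table. A listed algebra therefore fails (GM2) exactly when $q^{21}=-1$
or $q^{28}=1$. Condition (GM3) of \cite{LPWZ} asks that the coefficients of
$r$ have nonzero sum, so it fails exactly when $1+cq+\epsilon q^2=0$. These
are the special algebras that must be deleted to leave precisely the
$(m_2,m_3)$-generic ones.
\end{remark}

For Theorem \ref{thmC} we quote two general results on connected graded
algebras. First, if $z$ is a homogeneous normal element of positive degree
and $A/(z)$ is strongly noetherian, then so is $A$
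\cite[Proposition 4.9]{ASZ}. Second, let $A$ be noetherian of finite global
dimension, and suppose that each graded prime factor ring other than $k$ has
a nonzero homogeneous normal element of positive degree. Then $A$ is an
Auslander regular, Cohen-Macaulay domain, by the main theorem of \cite{Zh}.

\begin{proof}[Proof of Theorem \ref{thmC}]
The properties in question descend along a finite extension of $k$, because
extending scalars is faithfully exact, commutes with $\Ext$ and preserves
Gelfand-Kirillov dimension. So we may enlarge $k$. It suffices to find
homogeneous generators of the ideal $A_{\ge1}$, each normal modulo its
predecessors. The first quoted result then applies repeatedly. The second
applies because the first generator outside a given graded prime is normal
modulo that prime.

For $D(v,p)$, choose $c_1,c_2$ with $c_1+c_2=v$ and $c_1c_2=p^2$. Put
$u=xy+c_1yx$ and $z=x^2y+vxyx+p^2yx^2$. In $F$ we have
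\[
xz+pzx=s,\qquad zy-p^2yz=xr-p^2rx,\qquad xu+c_2ux=z,\qquad uy+c_2yu=r .
\]
So $z,u,x,y$ is a sequence of the required kind. In $A(p)$ and $B(p)$ the
element $y^2$ is normal, with factor ring $D(0,p)/(y^2)$. In $C(p)$ the
element $x^3$ is normal, with factor ring $D(p,-p)/(x^3)$. In each case we
follow this element by the sequence for the corresponding algebra $D$.
\end{proof}

\end{document}
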